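\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\SP}{\ensuremath{\#\mathrm{P}}}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

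\title[The complexity of normalizing constants]{Decomposability and the complexity of normalizing constants in Gaussian graphical models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the computational complexity of the Diaconis--Ylvisaker ($G$-Wishart) normalizing constants, which give the marginal likelihoods of Gaussian graphical models. Product formulas are available for decomposable graphs and their colored analogues, and an efficient exact formula for general graphs has long been sought. We show that none exists unless all of \SP\ can be computed in polynomial time.

Our main result is a dichotomy. Fix a graph $H$ and allow each vertex to stand for a group of variables. The constant can be computed to $N$ digits in polynomial time if $H$ is decomposable, and the problem is \SP-hard for every other $H$. We also prove hardness for the default prior with identity scale matrix, for one-edge Bayes factors, and for planar graphs of treewidth three that become decomposable when one vertex is deleted. In the colored setting, neither of the two conditions defining Color Elimination-Regular graphs suffices alone for tractability. By contrast, the constant of every colored graph admits a fully polynomial randomized approximation scheme.
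\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Gaussian graphical model prescribes zeros of the precision matrix through a graph $G$. A colored model \citep{HL08} also requires entries with the same color to be equal. Bayesian comparison of such models rests on one family of integrals. These integrals are routinely called intractable, but to our knowledge no lower bound on their complexity has been proved. This paper supplies such bounds and shows that they begin exactly where decomposability ends.

\subsection{Normalizing constants in Bayesian model selection}

Let $\Z_G^{\mathcal C}$ be the space of symmetric $p\times p$ matrices with the zeros and equalities prescribed by a colored graph $(G,\mathcal C)$. The conjugate prior for the precision matrix has normalizing constant
\[
I_{G,\mathcal C}(\delta,D)=\int_{\Z_G^{\mathcal C}\cap\Sym^+(p)}\det(K)^{(\delta-2)/2}e^{-\frac12\tr(DK)}\dd K .
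\]
We write $I_G$ in the uncolored case. For observations $z_1,\ldots,z_n$ and $U=\sum_i z_iz_i^\top$, the marginal likelihood is
\begin{equation}\label{eq:ml}
(2\pi)^{-np/2}\,I_{G,\mathcal C}(\delta+n,D+U)/I_{G,\mathcal C}(\delta,D).
\end{equation}
The usual default is $\delta=3$ and $D=I_p$.

\subsection{Earlier formulas and algorithms}

For decomposable $G$, the constant is a product of gamma functions and powers of minors of $D$ \citep{DL93,Ro02}. For other graphs, \citet{AM05} gave a Monte Carlo method and \citet{MML23} an analytic approximation. \citet{ULR18} found an exact representation for every graph, in terms of nested infinite sums. \citet{WMK25} used Fourier analysis to obtain low-dimensional integrals for several non-decomposable families. \citet{GT26} note that a computationally viable general method is still missing.

For colored graphs, \citet{GIKM22} treated complete graphs with a permutation symmetry. Our starting point is the work of \citet{CGIK26}, who obtained a product formula for all Color Elimination-Regular (CER) graphs. These are defined by two conditions: a color perfect elimination ordering (cpeo), which forces $G$ to be decomposable, and $2$-path regularity. It is natural to ask how much further efficient formulas can reach.

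The closest hardness results concern other integrals. Computing the volume of a polytope is \SP-hard \citep{DF88}, and integrating a power of a quadratic form over a simplex is NP-hard \citep{BBDKV11}. \citet{OM21} study the normalizing constants of products of determinantal point processes. None of these results applies directly here. The cone of a graph has no constraints other than vanishing entries, and for $D=I_p$ the input contains no numbers at all.

\subsection{Contribution of the paper}

A product formula yields $N$ digits in time polynomial in $N$ and the input length. We take this property as the meaning of efficient exact evaluation. A hardness theorem then excludes efficient formulas of every shape, whatever special functions they involve. We prove the following.
\begin{itemize}
\item Consider a class of graphs closed under deleting and duplicating vertices. Evaluation takes polynomial time if all its members are decomposable, and is \SP-hard otherwise (Theorem~\ref{thm:dich}).
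\item The default prior constant $I_G(3,I_p)$ is \SP-hard, for dense and for sparse graphs (Theorem~\ref{thm:id}). So are one-edge Bayes factors (Corollary~\ref{cor:bf}).
\item Planarity, treewidth three, and being one vertex away from decomposable do not help, even together (Theorem~\ref{thm:tw}).
\item Neither a cpeo nor $2$-path regularity suffices alone (Corollary~\ref{cor:col}).
\end{itemize}
These results concern high precision. Relative error $\ep$ can be reached for every colored graph in randomized time polynomial in the input length and $1/\ep$ (Proposition~\ref{prop:up}). This last fact is a direct application of the volume algorithm of \citet{DFK91}.

The main idea is that adding vertices to a graph increases the degrees of freedom $\nu$ of an associated Wishart matrix. Accurate values of the constant therefore reveal high-order terms of an expansion in $1/\nu$. We arrange for one such term to count perfect matchings. Polynomial interpolation is a standard device in counting reductions \citep{Va79b}, and the way we extract the terms is Richardson extrapolation.

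\subsection{Structure of the paper}

Section~\ref{sec:pre} fixes notation and the computational model. Section~\ref{sec:res} states the results, and Section~\ref{sec:tools} presents the reduction principles behind them. Section~\ref{sec:con} lists open questions. All proofs are in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:pre}

Throughout, $\delta\ge2$ is a fixed rational number and $s=(\delta-2)/2\geq0$. We write $[n]=\{1,\ldots,n\}$, and $e_v$ denotes a standard basis vector.

\subsection{Graphs and blow-ups}

A graph is \textbf{decomposable} if it has no induced cycle $C_\ell$ with $\ell\ge4$. To \textbf{duplicate} a vertex $v$ is to add a new vertex adjacent to $v$ and to all neighbors of $v$. A \textbf{blow-up} of $H$ replaces each vertex by a possibly empty clique, called a block. Two blocks are completely joined if the corresponding vertices are adjacent, and have no edges between them otherwise. Thus blow-ups of $H$ describe Gaussian models with graph $H$ and vector-valued variables. Blow-ups of a decomposable graph are decomposable.

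\subsection{Matrix spaces and their integrals}

Let $\A=(A_1,\ldots,A_d)$ be a basis of a space $\Z\subset\Sym(p)$ that meets the positive definite cone $\Sym^+(p)$. Put $K(x)=\sum_ix_iA_i$ and
\[
I_{\A}(\delta,D)=\int_{K(x)\succ0}\det K(x)^s\,e^{-\frac12\tr(DK(x))}\dd x,\qquad D\in\Sym^+(p).
\]
For a colored graph we use the $0$--$1$ indicator matrices of the color classes. The normalization of \citet{CGIK26} differs by the product of their Frobenius norms. A change of basis multiplies $I_\A$ by a Jacobian, and for $t>0$ and invertible $g$,
\begin{equation}\label{eq:cov}
I_\A(\delta,tD)=t^{-ps-d}I_\A(\delta,D),\qquad I_{g\A g^\top}(\delta,D)=|\det g|^{2s}I_\A(\delta,g^\top Dg).
\end{equation}

We use two classical formulas \citep{Ro02,AM05}. For the complete graph on a set $Q$ of size $q$,
\begin{equation}\label{eq:complete}
I_Q(\delta,D)=2^{q\nu/2}\,\Gamma_q(\nu/2)\det(D)^{-\nu/2},\qquad \nu=\delta+q-1.
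\end{equation}
If $V=V'\cup V''$ and the set $S=V'\cap V''$ is a clique separating $V'\setminus S$ from $V''\setminus S$, then
\begin{equation}\label{eq:sep}
I_G(\delta,D)=I_{G[V']}(\delta,D_{V'})\,I_{G[V'']}(\delta,D_{V''})/I_S(\delta,D_S).
\end{equation}
Here $D_S$ denotes a principal submatrix.

\subsection{The evaluation problem}

To \textbf{evaluate} a positive quantity is to return its logarithm with error at most $2^{-N}$. The integer $N$ is given in unary, and matrices have rational entries given in binary. A problem is \textbf{\SP-hard} if every function in \SP\ can be computed in polynomial time with an oracle for it. Our reductions start from counting the perfect matchings of a graph, which is \SP-hard \citep{Va79a}.

A factor is \textbf{explicit} if it can be evaluated in polynomial time. We write $a\doteq b$ when $a/b$ is explicit. Powers of rationals and of $\pi$ are explicit, and so are the gamma factors in \eqref{eq:complete}. The symbol $\poly$ denotes a polynomial in the input length. We use without comment that rational linear algebra, including interpolation at rational nodes, takes polynomial time and amplifies errors by at most $2^{\poly}$.

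We also note that
\begin{equation}\label{eq:size}
|\log I_G(\delta,I_p)|\le\poly(p).
\end{equation}
Indeed, the integrand is at least $e^{-O(p)}$ on the box of side $1/p$ centered at $I_p$. It is at most $e^{O(p)}e^{-\tr K/4}$ everywhere, and $|K_{ij}|\le\tr K$.

\section{Complexity of the normalizing constants}\label{sec:res}

\subsection{The dichotomy}

\begin{theorem}\label{thm:dich}
Let $\mathcal G$ be a class of graphs closed under deleting and duplicating vertices. Consider the problem of evaluating $I_G(\delta,D)$ for $G\in\mathcal G$ and $D\in\Sym^+(p)$.
\begin{enumerate}
\item[(i)] If every graph in $\mathcal G$ is decomposable, the problem is solvable in polynomial time.
\item[(ii)] Otherwise it is \SP-hard.
\end{enumerate}
In particular, the problem for blow-ups of a fixed graph $H$ is solvable in polynomial time if $H$ is decomposable, and is \SP-hard if it is not.
\end{theorem}

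Part (i) is classical. Part (ii) shows that the decomposable graphs form the unique largest tractable class with these closure properties, unless \SP\ is computable in polynomial time.

\begin{example}
Split a Gaussian vector into four groups $X_1,\ldots,X_4$. Impose only that $X_1$ and $X_3$ are conditionally independent given the rest, and likewise $X_2$ and $X_4$. Either statement alone gives a decomposable model. The two together give a blow-up of $C_4$, whose normalizing constant is \SP-hard.
\end{example}

\subsection{The default prior}

In the next result the graph is the only input besides $N$.

\begin{theorem}\label{thm:id}
Evaluating $I_G(\delta,I_p)$ is \SP-hard on each of the following classes:
\begin{enumerate}
\item[(i)] graphs whose vertex set is a union of two cliques;
\item[(ii)] bipartite graphs in which all vertices on one side have degree two.
\end{enumerate}
\end{theorem}

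Model selection needs only ratios of constants, but taking ratios does not remove the difficulty.

\begin{corol}\label{cor:bf}
Fix the hyperparameters $(\delta,I_p)$. Given rational observations, it is \SP-hard to evaluate the marginal likelihood \eqref{eq:ml} of an uncolored graph. It is also \SP-hard to evaluate the Bayes factor between two graphs that differ in one edge.
\end{corol}

\subsection{Graphs close to decomposable ones}

For discrete graphical models, bounded treewidth makes partition functions easy to compute. The analogous statement fails here.

\begin{theorem}\label{thm:tw}
Let $\delta\ge3$ be an odd integer. Evaluating $I_G(\delta,D)$ is \SP-hard on the class of planar graphs of treewidth at most three that become decomposable after one vertex is deleted.
\end{theorem}

\subsection{Colored graphs}

Every ordering of the vertex colors of a complete graph is a cpeo. Every graph whose colors are all distinct is $2$-path regular, since that condition compares only vertices or edges of equal color \citep[Section~3]{CGIK26}.

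\begin{corol}\label{cor:col}
Evaluating $I_{G,\mathcal C}(\delta,D)$ is \SP-hard for $2$-path regular graphs. It is also \SP-hard for graphs with a cpeo, even for complete graphs in which one class of edges is the only color class with more than one element.
\end{corol}

\subsection{Upper bounds}

\begin{propo}\label{prop:up}
Let $(G,\mathcal C)$ be any colored graph, let $D\in\Sym^+(p)$, and let $n\ge0$ be an integer given in unary. Then $I_{G,\mathcal C}(\delta+n,D)$ can be evaluated in polynomial time with a \SP\ oracle. It can be approximated within a factor $1\pm\ep$, with probability at least $3/4$, in randomized time polynomial in the input length and $1/\ep$.
\end{propo}

So exact evaluation is equivalent to \SP, and the obstruction lies in the dependence on the precision.

\section{Reduction principles}\label{sec:tools}

\subsection{Integrating out a clique}

\begin{lemma}\label{lem:clique}
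Split the indices into two sets $V_0$ and $Q$. Let $\Z$ consist of the matrices $\left[\begin{smallmatrix}K&B\\B^\top&C\end{smallmatrix}\right]$ with $K\in\Z_0$, $B\in\mathcal B$ and $C$ an arbitrary symmetric matrix, where $\Z_0$ and $\mathcal B$ are linear spaces. The integral over $\Z$ equals
\[
I_Q(\delta,D_Q)\int_{K\in\Z_0,\,K\succ0}\det(K)^se^{-\frac12\tr(D_{V_0}K)}\,\Psi(K)\dd K,
\]
where
\[
\Psi(K)=\int_{\mathcal B}\exp\Bigl(-\tr(D_{QV_0}B)-\tfrac12\tr(D_QB^\top K^{-1}B)\Bigr)\dd B.
\]
\end{lemma}

Suppose that $\mathcal B$ is given by a zero pattern. Then $\Psi$ factorizes over the diagonal blocks of $D_Q$. Consider a vertex $x\in Q$ whose row of $D$ is $e_x^\top$ and whose set of non-neighbors in $V_0$ is $T$. By Jacobi's identity for complementary minors, it contributes the factor
\begin{equation}\label{eq:vertex}
(2\pi)^{|V_0\setminus T|/2}\,(\det K/\det K_T)^{1/2}.
\end{equation}

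\subsection{Extracting asymptotic coefficients}

Let $\nu$ range over a fixed rational translate of the integers. We consider two families of random vectors, with the Euclidean or Frobenius norm.
\begin{enumerate}
\item[(G)] $Y_\nu=Y/\sqrt\nu$, where $Y$ is standard Gaussian in $\R^q$.
\item[(W)] $Y_\nu=W_\nu-K_0$, where $W_\nu$ is a $q\times q$ Wishart matrix with $\nu$ degrees of freedom and mean $K_0\preceq2I_q$. Here $Y$ denotes the Gaussian limit of $\sqrt\nu\,Y_\nu$. It satisfies
\begin{equation}\label{eq:gauss}
\E[(u^\top Yv)(u'^\top Yv')]=(u^\top K_0u')(v^\top K_0v')+(u^\top K_0v')(v^\top K_0u').
\end{equation}
\end{enumerate}
In case (W), we regard functions of $K$ as functions of $y=K-K_0$.

\begin{lemma}\label{lem:mom}
In both cases the following hold.
\begin{enumerate}
\item[(i)] If $F_l$ is a form of degree $l$, then $\E F_l(Y_\nu)$ is a linear combination of the powers $\nu^{-j}$ with integer $j\in[l/2,l]$. For even $l$, the coefficient of $\nu^{-l/2}$ is $\E F_l(Y)$.
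\item[(ii)] For an absolute constant $C_0\geq2$, we have $(\E\|Y_\nu\|^r)^{1/r}\le C_0qr/\sqrt\nu$ whenever $r\ge2$ and $\nu\ge q$.
\end{enumerate}
\end{lemma}

\begin{definition}
Let $L\ge C_0q$ be an integer. A real function $F$ is \textbf{$L$-tame} if
\begin{itemize}
\item $\E F(Y_\nu)^2\le4^L$ for all $\nu\ge L$, and
\item $F$ extends holomorphically from the real to the complex ball $\|y\|<1/L$, with modulus at most $2^L$.
\end{itemize}
Let $F_l$ be the homogeneous Taylor terms of $F$ at $0$. We write $c_j(F)$ for the coefficient of $\nu^{-j}$ in $\sum_{l\le2j}\E F_l(Y_\nu)$. In particular, $c_0(F)=F(0)$.
\end{definition}

\begin{lemma}\label{lem:extr}
If $F$ is $L$-tame, then $c_j(F)$ can be computed within $2^{-N}$ in time polynomial in $L,j,N$. The computation uses the values $\E F(Y_\nu)$ at polynomially bounded $\nu\ge L$, each to polynomially many digits.
\end{lemma}

A graph can contain a gadget only a nonnegative number of times. The next result lets us divide by gadgets as well.

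\begin{propo}\label{prop:cubic}
In case (W), let $\varphi_+$ and $\varphi_-$ be positive functions with $\varphi_\pm(K_0)=1$. Suppose that $\varphi_+^a\varphi_-^b$ is $L$-tame for all integers $0\le a,b\le6m$, and that
\[
\log(\varphi_+/\varphi_-)(K_0+y)=\Phi(y)+O(\|y\|^4)
\]
for a cubic form $\Phi$. Given an oracle evaluating $\E[(\varphi_+^a\varphi_-^b)(W_\nu)]$ for $\nu\geq L$, one can compute $\E\Phi(Y)^{2m}$ within $2^{-N}$ in time polynomial in $L,m,N$.
\end{propo}

The moments that we will extract are the following integers.

\begin{lemma}\label{lem:core}
Let $z_1,z_2,\ldots$ be independent standard Gaussian variables. Given a graph $H$ and an integer $m$ in unary, it is \SP-hard to compute
\[
h_m(H)=\E\Bigl(\sum_{\{i,j\}\in E(H)}z_i^2z_j^2\Bigr)^m .
\]
\end{lemma}

\subsection{Degenerations}

\begin{definition}
A space $\Z$ \textbf{degenerates} to $\Z'$ if there are invertible matrices $g_\ep$ and a tuple $\A(\ep)$ with the following properties. For $\ep>0$, the tuple $\A(\ep)$ is a basis of $g_\ep\Z g_\ep^\top$, and $\A(0)$ is a basis of $\Z'$. The entries of $g_\ep$ are Laurent polynomials in $\ep$ and those of $\A(\ep)$ are polynomials, all of bounded degree and with rational coefficients.
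\end{definition}

\begin{lemma}\label{lem:deg}
Suppose that we are given a degeneration of $\Z$ to $\Z'$ and a rational positive definite matrix in $\Z'$. Then evaluating the integral over $\Z'$ reduces in polynomial time to one evaluation of the integral over $\Z$.
\end{lemma}

\section{Conclusion}\label{sec:con}

For models with vector-valued variables, decomposability is the exact boundary of efficient evaluation. For general graphs the default prior constant is already as hard as any counting problem in \SP. Exact methods must therefore be confined to structured families, such as the CER graphs, while approximation is possible for all colored graphs.

Our lower bounds are worst-case statements, and several questions remain. The proofs of Theorems~\ref{thm:dich} and~\ref{thm:tw} use badly conditioned matrices $D$, and we do not know whether this is necessary. In particular, we leave open the complexity of $I_G(\delta,I_p)$ for bounded treewidth, and that of $I_G(\delta,D)$ for treewidth two. A full classification of the tractable colorings is also open.

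\section{Proofs}\label{sec:proofs}

\subsection{Proofs for Section~\ref{sec:tools}}

\begin{proof}[Proof of Lemma~\ref{lem:clique}]
Replace $C$ by the Schur complement $C'=C-B^\top K^{-1}B$. The Jacobian is $1$, the determinant becomes $\det K\det C'$, and the domain becomes $K\succ0$, $C'\succ0$. Now integrate over $C'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mom}]
Case (G) is immediate. In case (W),
\[
\log\E e^{\tr(TW_\nu)}=-\tfrac\nu2\log\det(I_q-2K_0T/\nu),
\]
so joint cumulants of order $l$ are constant multiples of $\nu^{1-l}$. A centered moment of order $l$ is a sum over partitions of $[l]$ without singletons. A partition with $k$ parts contributes a multiple of $\nu^{k-l}$, and the pairings give the Gaussian moment. This proves (i).

For (ii), note that $u^\top W_\nu u$ has the law of $(u^\top K_0u)\chi^2_\nu/\nu$. Moreover, $\chi^2_\nu-\nu$ has $L^r$ norm $O(r\sqrt\nu)$. By polarization, each entry of $Y_\nu$ has $L^r$ norm $O(r/\sqrt\nu)$. Minkowski's inequality completes the proof.
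\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:extr}]
Put $J=2j+L+N+5$ and $T=\sum_{l<2J}F_l$. By Lemma~\ref{lem:mom}(i), $\E T(Y_\nu)=P(1/\nu)$ for a polynomial $P$ of degree less than $2J$. The $j$th coefficient of $P$ is $c_j(F)$.

Cauchy's estimate along complex lines gives $|F_l(y)|\le2^L(L\|y\|)^l$. If $\|y\|\le1/(2L)$, we sum this bound over $l\ge2J$. Otherwise we sum it over $l<2J$ and use $2L\|y\|>1$. In both cases
\[
|F(y)-T(y)|\le\bigl(|F(y)|+2^{L+1}\bigr)(2L\|y\|)^{2J}.
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:mom}(ii) with $r=4J$,
\begin{equation}\label{eq:rem}
|\E F(Y_\nu)-P(1/\nu)|\le3\cdot2^L(64L^4J^2/\nu)^J,\qquad\nu\ge L.
\end{equation}

Let $M=(10^5L^4J^6)^2$. Take the admissible values $\nu_i=\nu_0+iM$ for $i\in[2J]$, where $0\le\nu_0<1$. The nodes $x_i=M/\nu_i$ lie in $(0,1]$ and are at least $1/(9J^2)$ apart. Hence all coefficients of their Lagrange basis polynomials are at most $(18J^2)^{2J}$ in absolute value.

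Interpolate the values $\E F(Y_{\nu_i})$ at these nodes, and multiply the coefficient of $x^j$ by $M^j$. If the values were exactly $P(x_i/M)$, the result would be $c_j(F)$. By \eqref{eq:rem} and $j\le J/2$, the error is at most
\[
M^{J/2}\cdot2J(18J^2)^{2J}\cdot3\cdot2^L(64L^4J^2/M)^J\le6J\,2^L4^{-J}\le2^{-N-1}.
\]
Errors in the supplied values are amplified by at most $2JM^j(18J^2)^{2J}$, so polynomially many digits suffice.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cubic}]
The Taylor term of degree $l$ of $\exp(a\log\varphi_++b\log\varphi_-)$ is a polynomial of degree at most $l$ in $(a,b)$, since $\log\varphi_\pm$ vanish at $K_0$. Thus $c(a,b)=c_{3m}(\varphi_+^a\varphi_-^b)$ is a polynomial of degree at most $6m$. Lemma~\ref{lem:extr} gives its values on $\{0,\ldots,6m\}^2$, and interpolation gives its coefficients.

Now $c(t,-t)=c_{3m}(e^{t\phi})$, where $\phi=\log(\varphi_+/\varphi_-)$. The coefficient of $t^{2m}$ is $c_{3m}(\phi^{2m})/(2m)!$. The Taylor series of $\phi^{2m}$ begins with the form $\Phi^{2m}$ of degree $6m$. So $c_{3m}(\phi^{2m})=\E\Phi(Y)^{2m}$ by Lemma~\ref{lem:mom}(i).
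\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
Let $H$ have $2m$ vertices. Form $H_r$ by replacing each vertex with an independent set of size $r$ and each edge with a complete bipartite graph. Then
\[
h_m(H_r)=\E\Bigl(\sum_{\{i,j\}\in E(H)}\gamma_i\gamma_j\Bigr)^m,
\]
where the $\gamma_i$ are independent $\chi^2_r$ variables. Since $\E\gamma_i^a=r(r+2)\cdots(r+2a-2)$, this is a polynomial in $r$ of degree at most $2m$. We recover it from $r=1,\ldots,2m+1$.

At $r=-2$, the expression for $\E\gamma_i^a$ equals $-2$ if $a=1$ and vanishes if $a\ge2$. Only $m$-tuples of disjoint edges survive. So the value of the polynomial at $-2$ is $4^mm!$ times the number of perfect matchings of $H$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:deg}]
By \eqref{eq:cov}, $I_{\A(\ep)}(\delta,D)$ is an explicit multiple of the integral over $\Z$ at $g_\ep^\top Dg_\ep$. It suffices to show that $|\log(I_{\A(\ep)}/I_{\A(0)})|\le2^{\poly}\ep$ for $\ep\le2^{-\poly}$.

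Let $K(x)$ and $K'(x)$ correspond to $\A(0)$ and $\A(\ep)$. After a common congruence, used only in this estimate, we may assume that $K(e)=I_p$ for some $e\in\R^d$. The map $x\mapsto K(x)$ is injective, with inverse of norm at most $2^{\poly}$. Hence, for some $\eta=2^{\poly}\ep\le1/2$ and in the operator norm,
\[
\|K'(x)-K(x)\|\le\eta\min\{\|K(x)\|,\|K'(x)\|\},\qquad\tfrac12I_p\preceq K(e),K'(e)\preceq2I_p .
\]
These conditions are symmetric in $K$ and $K'$.

Put $y=x+2\eta\tr(K'(x))\,e$. The map $x\mapsto y$ is linear, with determinant $1+2\eta\tr K'(e)\ge1$. If $K'(x)\succ0$, then
\[
K'(x)\preceq K(y)\preceq K'(x)+5\eta\tr(K'(x))\,I_p .
\]
Since $s\geq0$, we get $\det K'(x)^s\le\det K(y)^s$. We also get $\tr(DK(y))\le(1+5\eta\kappa)\tr(DK'(x))$, where $\kappa=\|D^{-1}\|\tr D\le2^{\poly}$. Changing variables and using \eqref{eq:cov} gives
\[
I_{\A(\ep)}(\delta,D)\le(1+5\eta\kappa)^{ps+d}\,I_{\A(0)}(\delta,D).
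\]
The reverse bound follows by symmetry.
\end{proof}

\subsection{Proofs for Section~\ref{sec:res}}

\subsubsection{The default prior}

\begin{proof}[Proof of Theorem~\ref{thm:id}(i)]
Let $H$ be a graph on $[n]$ and let $m\geq1$. We compute $h_m(H)$. Put $V_0=\{0,1,\ldots,n\}$, $q=n+1$ and $K_0=I_q$. Define
\[
\varphi_+=\prod_{\{i,j\}\in E(H)}\bigl(\det K_{\{0,i,j\}}\,K_{00}K_{ii}K_{jj}\bigr)^{-1/2}
\]
and
\[
\varphi_-=\prod_{\{i,j\}\in E(H)}\bigl(\det K_{\{0,i\}}\det K_{\{0,j\}}\det K_{\{i,j\}}\bigr)^{-1/2}.
\]
In the series $\log\det(I+y_T)=\sum_l(-1)^{l+1}\tr(y_T^l)/l$, each trace is a sum over closed walks in $T$. Inclusion--exclusion over $T\subset\{0,i,j\}$ keeps only the walks that visit all three indices. There are none of length at most two and six of length three. So $\log(\varphi_+/\varphi_-)$ begins with the cubic form
\[
\Phi(y)=-\sum_{\{i,j\}\in E(H)}y_{0i}y_{0j}y_{ij}.
\]
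By \eqref{eq:gauss}, the entries of $Y$ above the diagonal are independent standard Gaussians. Conditionally on $z_i=Y_{0i}$, the variable $\Phi(Y)$ is centered Gaussian with variance $\sum_{\{i,j\}}z_i^2z_j^2$. Therefore
\[
\E\Phi(Y)^{2m}=(2m-1)!!\,h_m(H).
\]

It remains to check the hypotheses of Proposition~\ref{prop:cubic}. The function $F=\varphi_+^a\varphi_-^b$ is a product of $S\le\poly$ factors $(\det K_T)^{-1/2}$ with $|T|\le3$. Each factor is holomorphic and bounded by $3$ on $\|y\|<1/2$. The determinant of $(W_\nu)_T$ is a product of independent variables $\chi^2_{\nu-i}/\nu$ with $0\le i<|T|$. By H\"older's inequality, for $\nu\ge4S+4$,
\[
\E F(W_\nu)^2\le\max_T\E\det((W_\nu)_T)^{-S}\le8^S .
\]
So $F$ is $L$-tame with $L\le\poly$.

Let $G$ consist of the clique $V_0$ and a second clique $Q$. For each factor $(\det K_T)^{-1/2}$ of $F$, the set $Q$ contains a vertex whose non-neighbors are exactly $T$. It also contains any chosen number of vertices adjacent to all others. By Lemma~\ref{lem:clique}, formula \eqref{eq:vertex} and the homogeneity of $F$,
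\begin{equation}\label{eq:wish}
I_G(\delta,I_p)\doteq\int_{\Sym^+(q)}\det(K)^{s+|Q|/2}e^{-\frac12\tr K}F(K)\dd K\doteq\E F(W_\nu),
\end{equation}
where $\nu=\delta+q-1+|Q|$. Every $\nu\geq\delta+q-1+S$ in $\delta+\mathbb Z$ occurs, with $p\le\nu$. This supplies the oracle. Proposition~\ref{prop:cubic} and rounding give $h_m(H)$, and Lemma~\ref{lem:core} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:id}(ii)]
Given $G=(V,E)$, form $G_r$ by replacing each edge with $r$ paths of length two. We recover $I_G(\delta,I_p)$ from the constants of the graphs $G_r$.

For a middle vertex $w$ on the edge $\{u,v\}$, substitute $(K_{uw},K_{vw})=K_{ww}^{1/2}g_w$ with $g_w\in\R^2$. Let $S$ be the Schur complement on $V$. It lies in $\Z_G$, its diagonal is free, and $S_{uv}=-\sum_wg_{w,1}g_{w,2}$, where $w$ runs over the middle vertices of $\{u,v\}$. Moreover,
\[
\det K=\det S\prod_wK_{ww},\qquad\tr K=\tr S+\sum_w(K_{ww}+\|g_w\|^2).
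\]
Integrating over the $K_{ww}$ and $g_w$ gives
\[
I_{G_r}(\delta,I)\doteq I_G(\delta,I_p)\;\E\prod_{e\in E}\rho_r(S_e).
\]
Here $S$ follows the $G$-Wishart law with parameters $(\delta,I_p)$. The density $\rho_r$ is that of a sum of $r$ products of two independent standard Gaussians, so its characteristic function is $(1+t^2)^{-r/2}$.

In the Fourier inversion formula, substitute $t=t(y)=y\,((e^{y^2}-1)/y^2)^{1/2}$, so that $1+t^2=e^{y^2}$. For $r\geq2$ this gives $I_{G_r}(\delta,I)\doteq\E F(Y/\sqrt r)$, where $Y$ is standard Gaussian in $\R^E$ and
\[
F(y)=I_G(\delta,I_p)\prod_{e\in E}t'(y_e)\cdot\E\cos\Bigl(\sum_{e\in E}t(y_e)S_e\Bigr).
\]

We check tameness. For real $y$ we have $0<t'(y)\le e^{y^2}$, so $\E\,t'(Y_e/\sqrt r)^2\le\sqrt2$ for $r\geq8$. On the complex unit disc, $t$ is holomorphic and $|t(y)|\le2|y|$. For complex $\|y\|\le1/8$, the argument of the cosine therefore has modulus at most $\tr S/4$. By \eqref{eq:cov}, $\E e^{\tr S/4}=2^{ps+p+|E|}$. Together with \eqref{eq:size}, this shows that $F$ is $\poly$-tame in case (G).

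Lemma~\ref{lem:extr} now computes $c_0(F)=I_G(\delta,I_p)$. By \eqref{eq:size}, absolute accuracy yields relative accuracy. The claim follows from part (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bf}]
Deleting edges one at a time from the complete graph expresses the marginal likelihood of $G$ as an explicit factor times a product of one-edge Bayes factors. So it suffices to treat \eqref{eq:ml}.

Let $G$, $F$ and $\nu$ be as in \eqref{eq:wish}. For $n\ge p$, take the observations $e_1,\ldots,e_p$ and $n-p$ zero vectors, so that $U=I_p$. By \eqref{eq:cov}, and by \eqref{eq:wish} with $\delta+n$ in place of $\delta$, the marginal likelihood is an explicit multiple of
\[
\E F(W_{\nu+n})/I_G(\delta,I_p).
\]
The function $F/I_G(\delta,I_p)$ is $\poly$-tame by \eqref{eq:size}, and $F(I_q)=1$. Lemma~\ref{lem:extr} with $j=0$ and $L\ge\nu+p$ therefore recovers $1/I_G(\delta,I_p)$.
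\end{proof}

\subsubsection{The dichotomy}

We first treat blow-ups of the wheel formed by $C_4$ and a vertex adjacent to all four of its vertices.

\begin{lemma}\label{lem:wheel}
Evaluating $I_G(\delta,D)$ is \SP-hard for blow-ups of this wheel.
\end{lemma}

\begin{proof}
Let $H$ be a graph on $[n]$ and let $m\geq1$. We again compute $h_m(H)$. Put $k=n+1$ and $q=2k$. Let $V_0=V_1\cup V_2$ be a clique with $|V_1|=|V_2|=k$. Set
\[
r_i=\frac{i}{2k},\qquad\mu_i=r_i^2,\qquad\theta_i=1-\mu_i,\qquad
\Sigma_0=K_0^{-1}=\begin{bmatrix}I_k&\diag(r_i)\\\diag(r_i)&I_k\end{bmatrix}.
\]
The eigenvalues of $\Sigma_0$ lie in $[1/2,3/2]$.

\smallskip\noindent\textbf{Step 1: The gadgets.}
For $K\in\Sym^+(q)$, write $\Sigma=K^{-1}$ in $k\times k$ blocks and put $\Pi=\Sigma_{12}\Sigma_{22}^{-1}\Sigma_{21}$. For $0<\rho\le1/2$ and $w\in\R^k$ with $\|w\|\le1$, define
\[
\Sigma(\rho)=\begin{bmatrix}\Sigma_{11}&\rho\Sigma_{12}\\\rho\Sigma_{21}&\Sigma_{22}\end{bmatrix},\qquad
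R_\rho=(\Sigma(\rho)^{-1})_{11}=(\Sigma_{11}-\rho^2\Pi)^{-1},
\]
\[
\varphi_{\rho,w}(K)=\det\Sigma(\rho)^{-1/2}\exp\bigl(\tfrac12w^\top R_\rho w\bigr).
\]
Let $F$ be a product of $S$ such functions with rational parameters. We show that $\E F(W_\nu)$ is an explicit multiple of a constant for the wheel.

Take a clique $Q$ that contains a pair of vertices $x,x'$ for each factor. Within $V_0$, join $x$ only to $V_1$ and $x'$ only to $V_2$. Add to $Q$ a further $u$ vertices adjacent to all others. The resulting graph $G$ is a blow-up of the wheel.

Put $\nu=\delta+q-1+u$ and $D_{V_0}=\nu\Sigma_0$. Give $D_Q$ a unit diagonal, and set $D_{xx'}=\rho$ and $D_{V_1x}=w$ for each pair. All remaining entries, apart from the symmetric ones, are zero. Taking the Schur complement of $D_Q$ shows that $D\succ0$ when $\nu>3S$.

In Lemma~\ref{lem:clique}, the columns of $B$ indexed by a pair are $(\xi_1,0)$ and $(0,\xi_2)$. With $\xi=(\xi_1,\xi_2)$, the pair contributes
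\[
\int_{\R^{2k}}e^{-w^\top\xi_1-\frac12\xi^\top\Sigma(\rho)\xi}\dd\xi=(2\pi)^k\varphi_{\rho,w}(K).
\]
The other $u$ vertices contribute \eqref{eq:vertex} with $T=\emptyset$. Hence $I_G(\delta,D)\doteq\E F(W_\nu)$.

Next we check tameness. We have $\Sigma(\rho)=\rho\Sigma+(1-\rho)\diag(\Sigma_{11},\Sigma_{22})\succeq\Sigma/2$. So $\varphi_{\rho,w}(K)\le\det(2K)^{1/2}e^{\tr K}\le e^{2\tr K}$. For $\nu\ge32S$ this gives
\[
\E F(W_\nu)^2\le\det(I_q-8SK_0/\nu)^{-\nu/2}\le e^{16Sq}.
\]
On a complex ball of absolute radius about $K_0$, the matrix $\Sigma(\rho)$ stays within $1/2$ of $I_q$ in operator norm. There each factor is holomorphic, with modulus $e^{O(q)}$. Finally, $F(K_0)\ge1$ by Hadamard's inequality, and $F(K_0)$ is explicit. So $F/F(K_0)$ is $L$-tame with $L=O((S+1)q)$.

For $i\ne j$ and $|\gamma|\le1/2$, the vectors $w_\pm=\frac12e_i\pm\gamma e_j$ satisfy
\begin{equation}\label{eq:polar}
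\log(\varphi_{\rho,w_+}/\varphi_{\rho,w_-})=\gamma\,(R_\rho)_{ij}.
\end{equation}
Thus any rational combination of off-diagonal entries of the matrices $R_\rho$, multiplied by a suitable rational $\omega\geq2^{-\poly}$, has the form $\log(\varphi_+/\varphi_-)$. Here $\varphi_+$ and $\varphi_-$ are products of gadgets.

\smallskip\noindent\textbf{Step 2: Cubic terms.}
At $K_0$ we have $\Sigma_{11}=I_k$ and $\Pi=\diag(\mu_i)$, and the $\mu_i$ are distinct. So near $K_0$ there are analytic eigenpairs
\[
\Pi g_i=\lambda_i\Sigma_{11}g_i,\qquad g_i^\top\Sigma_{11}g_i=1,
\]
equal to $(\mu_i,e_i)$ at $K_0$. They are the squared canonical correlations and the canonical vectors. In these terms,
\[
R_\rho=\sum_{h\in[k]}\frac{g_hg_h^\top}{1-\rho^2\lambda_h}.
\]
Let a dot denote the linear term in $y=K-K_0$, and put $\eta_{ij}=(\dot\Pi-\mu_i\dot\Sigma_{11})_{ij}$. Differentiating the eigenvalue equation gives
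\[
\dot\lambda_i=\eta_{ii},\qquad\dot g_i(j)=\eta_{ij}/(\mu_i-\mu_j)\quad(j\ne i).
\]

Let $\rho_l=l/(6k)$ for $l\in[3k]$. The functions $(1-\rho_l^2\lambda)^{-1}$ span all quotients $P(\lambda)/\prod_l(1-\rho_l^2\lambda)$ with $\deg P<3k$. By Hermite interpolation, we can compute rationals $\alpha_{il}$ such that $f_i(\lambda)=\sum_l\alpha_{il}(1-\rho_l^2\lambda)^{-1}$ satisfies
\[
f_i(\lambda)=\mathbf 1_{\{i=h\}}(\lambda-\mu_h)^2+O((\lambda-\mu_h)^3)\qquad\text{for every }h\in[k].
\]
For $i\ne j$ it follows that
\begin{equation}\label{eq:jet}
\sum_l\alpha_{il}(R_{\rho_l})_{ij}=\sum_hf_i(\lambda_h)g_h(i)g_h(j)=\frac{\eta_{ii}^2\,\eta_{ij}}{\mu_i-\mu_j}+O(\|y\|^4).
\end{equation}
Indeed, for $h\ne i$ the factor $f_i(\lambda_h)$ vanishes to third order and $g_h(i)$ to first order.

\smallskip\noindent\textbf{Step 3: The Gaussian limit.}
We now take $y=Y$. The following computation is classical in canonical correlation analysis \citep{An99}. The matrix $\dot\Sigma=-\Sigma_0Y\Sigma_0$ satisfies \eqref{eq:gauss} with $\Sigma_0$ in place of $K_0$. Put $\bar e_i=e_i-r_ie_{k+i}$. Differentiating the Schur complement $\Sigma_{11}-\Pi$ gives
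\[
\eta_{ij}=\theta_i\,e_i^\top\dot\Sigma e_j-\bar e_i^\top\dot\Sigma\bar e_j .
\]
For $i,j\in[k]$ we have $e_i^\top\Sigma_0e_j=\mathbf 1_{\{i=j\}}$ and $e_i^\top\Sigma_0\bar e_j=\bar e_i^\top\Sigma_0\bar e_j=\theta_i\mathbf 1_{\{i=j\}}$. Hence variables $\eta_{ij}$ belonging to different sets $\{i,j\}$ are independent. Moreover, $\E\eta_{ii}^2=4\theta_i^2\mu_i$, and for $i\ne j$,
\[
v_{ij}:=\E\eta_{ij}^2=\theta_i(\theta_i\mu_j+\theta_j\mu_i)>0,\qquad
\kappa_{ij}:=\E\eta_{ij}\eta_{ji}=\theta_i\theta_j(\mu_i+\mu_j)>0 .
\]
In particular, the $z_i=\eta_{ii}/(2\theta_ir_i)$ are independent standard Gaussians.

By \eqref{eq:polar}, \eqref{eq:jet} and Proposition~\ref{prop:cubic}, we can compute $\E\Phi(Y)^{2m}$ to any polynomial number of digits for every form
\[
\Phi=\sum_{i\ne j}\beta_{ij}\,z_i^2\,\eta_{ij}
\]
with rational $\beta_{ij}$. Removing the factor $\omega^{2m}$ costs only polynomially many digits.

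\smallskip\noindent\textbf{Step 4: Encoding $H$.}
For each edge $\{i,j\}$ of $H$ with $i<j$, put $\beta_{ij}=1$ and $\beta_{ji}=1/(2\kappa_{ij})$. For $i\le n$, put $\beta_{ik}=\tau u_i$, with rationals $\tau$ and $u_i$ chosen below. All other coefficients are zero. Let $d_i=\sum_{j\le n,\,j\neq i}\beta_{ij}^2v_{ij}$.

Conditionally on $z$, the variable $\Phi(Y)$ is centered Gaussian. Computing its variance gives
\[
\frac{\E\Phi(Y)^{2m}}{(2m-1)!!}=\E\Bigl(\sum_{\{i,j\}\in E(H)}z_i^2z_j^2+\sum_{i\le n}(d_i+\tau^2u_i^2v_{ik})z_i^4\Bigr)^m .
\]
The right side is a polynomial of degree at most $m$ in $\tau^2$. We recover it from $\tau=0,\ldots,m$ and evaluate it at $\tau^2=-1$.

Choose $u_i$ so that $|d_i-u_i^2v_{ik}|\le\ep\le1$. The value at $\tau^2=-1$ then differs from $h_m(H)$ by at most $\ep\,m(n^2+n)^m(4m-1)!!$. With $\ep=2^{-\poly}$, rounding gives $h_m(H)$. Lemma~\ref{lem:core} completes the proof.
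\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
Part (i) follows from \eqref{eq:complete} and \eqref{eq:sep}, applied along a perfect elimination ordering. In case (ii), the class $\mathcal G$ contains all blow-ups of some fixed cycle $C_\ell$ with $\ell\ge4$.

Let $G$ be such a blow-up, with consecutive blocks $X_1,X_2,X_3,X_4$. Choose distinct vertices $x_1,\ldots,x_u\in X_2$ and $y_1,\ldots,y_u\in X_3$. Define $g_\ep$ by $g_\ep e_{y_l}=e_{x_l}+\ep e_{y_l}$, with all other basis vectors fixed. Write $E_{vw}=e_ve_w^\top+e_we_v^\top$.

Congruence by $g_\ep$ preserves the space of symmetric matrices supported on the clique $X_2\cup X_3$. It fixes every $E_{vw}$ that involves no $y_l$. The remaining basis matrices of $\Z_G$ are the $E_{y_lw}$ with $w\in X_4$, and these are sent to $E_{x_lw}+\ep E_{y_lw}$. No $x_l$ is adjacent to $X_4$, because $\ell\ge4$. So $\Z_G$ degenerates to $\Z_{G'}$, where $G'$ is obtained by moving the edges between $y_l$ and $X_4$ to $x_l$. This graph operation is due to \citet{Ke81}.

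In $G'$, all neighbors of the $y_l$ lie in the clique $X_2\cup X_3$. Let $G''$ be $G'$ with the $y_l$ deleted. By \eqref{eq:sep},
\[
I_{G'}(\delta,D\oplus I_u)\doteq I_{G''}(\delta,D).
\]
By Lemma~\ref{lem:deg}, evaluation for $G''$ therefore reduces to evaluation for $G$.

If $\ell\ge5$, take $u=|X_2|=|X_3|$. Then $G''$ is a blow-up of $C_{\ell-1}$, and every such blow-up arises in this way. If $\ell=4$, the $x_l$ are adjacent to all other vertices of $G''$, and every blow-up of the wheel arises in this way. Composing these $\ell-3$ reductions with Lemma~\ref{lem:wheel} proves (ii).
\end{proof}

\subsubsection{Graphs close to decomposable ones}

We degenerate the graph cone so that the integral becomes one over a hyperplane section of a cube. The last step adapts the knapsack argument of \citet{DF88}.

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
Fix $n\geq2$, positive integers $c_1,\ldots,c_n$ and a rational $\beta$ with $0<\beta<\sum_jc_j$. Put $c_0=-\beta$.

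\smallskip\noindent\textbf{Step 1: The graph.}
Start from the triangle $\{a,b,0\}$. For $j=0,\ldots,n$, add a vertex $j+1$ joined to $a$, $b$ and $j$. Then, for $j\in[n]$, add a vertex $v_j$ joined to $a$, $j$ and $j+1$. The result $G^*$ is a $3$-tree with $p=2n+4$ vertices and $3p-6$ edges.

The graph $G^*-a$ is a triangulated polygon with boundary $b,0,1,v_1,2,\ldots,v_n,n+1$. So $G^*-a$ is decomposable and outerplanar, and $G^*$ is planar. Let $G$ be $G^*$ without the $n+1$ edges $\{a,b\}$ and $\{a,j\}$, $j\in[n]$. Then $G$ belongs to the class in the theorem.

\smallskip\noindent\textbf{Step 2: A polyhedral face.}
To the $p-3$ maximal cliques of $G^*$ we attach the vectors
\[
w_j=e_a+c_je_b+e_j-e_{j+1}\quad(0\le j\le n),\qquad w_j'=e_a+e_{v_j}+e_j-e_{j+1}\quad(j\in[n]).
\]
Let $\mathcal U$ be their span. Together with $e_a,e_b,e_0$, they form a basis of $\R^p$. Each has four nonzero entries. By induction along the construction, any three vertices of a maximal clique give a basis of $\R^p/\mathcal U$. Hence a vector of $\mathcal U$ supported on a maximal clique is a multiple of the vector attached to it.

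Suppose that $K\in\Z_{G^*}$ has range in $\mathcal U$. The column of the last added vertex is then a multiple of the attached vector $w$. Subtracting a multiple of $ww^\top$ clears that row and column. We continue in reverse order. What remains is supported on $\{a,b,0\}$ and has range in $\mathcal U$, so it is zero. Thus
\[
K=\sum_{j=0}^nx_jw_jw_j^\top+\sum_{j=1}^ny_jw_j'w_j'^\top .
\]
With $y_0=0$, we have $K_{aj}=x_j+y_j-x_{j-1}-y_{j-1}$ for $j\in[n]$, and $K_{ab}=\sum_{j=0}^nc_jx_j$. So $K\in\Z_G$ exactly when $(x,y)$ lies in the $n$-dimensional space
\[
\mathcal X=\Bigl\{(x,y)\colon x_j+y_j=x_0\ \ (j\in[n]),\quad\sum_{j=1}^nc_jx_j=\beta x_0\Bigr\}.
\]

\smallskip\noindent\textbf{Step 3: The degeneration.}
Apply the congruence that takes the above basis of $\R^p$ to the standard one. Write matrices as triples $(A,B,C)$ of blocks, where $A$ corresponds to $\mathcal U$ and $C$ is $3\times3$. By Step~2, the kernel of $(A,B,C)\mapsto(B,C)$ on $\Z_G$ consists of the triples $(\diag(x,y),0,0)$ with $(x,y)\in\mathcal X$. The image therefore has dimension
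\[
(4p-7-n)-n=3(p-3)+6,
\]
so the map is onto.

Choose a basis of $\Z_G$ made of kernel elements, triples $(A,B,0)$ and triples $(A,0,C)$. Apply the congruence by $\diag(\ep I_{p-3},I_3)$ and rescale. The kernel elements are unchanged, and the others become $(\ep A,B,0)$ and $(\ep^2A,0,C)$. So $\Z_G$ degenerates to
\[
\Z'=\{(\diag(x,y),B,C)\colon(x,y)\in\mathcal X,\ B\text{ and }C\text{ arbitrary}\}.
\]
Taking $x_0=1$, $x_j=\beta/\sum_{i\geq1}c_i$, $B=0$ and $C=I_3$ gives a positive definite element.

Put $\sigma=s+3/2=(\delta+1)/2$, which is an integer. By Lemma~\ref{lem:clique} and \eqref{eq:vertex}, the integral over $\Z'$ at $D=I_p$ is an explicit multiple of
\[
\int_{\mathcal X\cap(0,\infty)^{2n+1}}x_0^\sigma\prod_{j=1}^n(x_jy_j)^\sigma\,e^{-(n+1)x_0/2}\dd x_0\cdots\dd x_{n-1}.
\]
Substitute $x_j=x_0\xi_j$ and integrate over $x_0$. The result is an explicit multiple of $f(\beta)$, where
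\[
f=f_1*\cdots*f_n,\qquad f_j(t)=c_j^{-1}(t/c_j)^\sigma(1-t/c_j)^\sigma\,\mathbf 1_{[0,c_j]}(t).
\]
We have $0\le f\le1$, and $f$ vanishes outside $(0,\sum_{j\geq1}c_j)$. By Lemma~\ref{lem:deg}, we can compute $f$ at any rational point to polynomially many digits.

\smallskip\noindent\textbf{Step 4: Counting.}
Each $f_j$ is a linear combination of the truncated powers $t_+^l$ and $(t-c_j)_+^l$ with $\sigma\le l\le2\sigma$. The coefficients for $l=\sigma$ are $c_j^{-\sigma-1}$ and $(-1)^{\sigma+1}c_j^{-\sigma-1}$. The convolution of $t_+^l/l!$ and $t_+^{l'}/l'!$ is $t_+^{l+l'+1}/(l+l'+1)!$.

So between consecutive integers, $f$ is a polynomial of degree less than $n(2\sigma+1)$. At an integer $t_0$, its derivative of order $n(\sigma+1)-1$ jumps by
\[
\prod_{j=1}^n\frac{\sigma!}{c_j^{\sigma+1}}\sum_{\substack{S\subset[n]\\ \sum_{j\in S}c_j=t_0}}(-1)^{(\sigma+1)|S|}.
\]
We compute this jump by interpolating $f$ on $(t_0-1,t_0)$ and on $(t_0,t_0+1)$.

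Now let $H$ be a graph on $[2m]$ with $n$ edges. Give the edge $\{i,i'\}$ the weight $c=(n+1)^i+(n+1)^{i'}$, and put $t_0=\sum_{i\in[2m]}(n+1)^i$. There are no carries in base $n+1$. Hence the sets $S$ in the sum are exactly the perfect matchings of $H$. They all have size $m$, so the jump determines their number.
\end{proof}

\subsubsection{Colored graphs and upper bounds}

\begin{proof}[Proof of Corollary~\ref{cor:col}]
The first claim follows from Theorem~\ref{thm:id}. For the second, let $G$ be a graph on $[p]$, and take the complete graph on $[p]\cup\{u,v\}$. Give each vertex and each edge of $G$ a color of its own, and do the same for $u$ and $v$. Put all remaining edges in one class, with indicator matrix $A$.

Congruence by $g_\ep=\diag(I_p,\ep^{-1},\ep^{-1})$ rescales the indicator matrices of the singleton classes. Moreover, $\ep^2g_\ep Ag_\ep^\top$ is a polynomial in $\ep$ with constant term $E_{uv}$. So the colored space degenerates to the space of the disjoint union of $G$ and one edge. Now apply Lemma~\ref{lem:deg}, formula \eqref{eq:sep} and Theorem~\ref{thm:id}.
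\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:up}]
Put $s'=s+n/2$ and $k=\lceil ps'\rceil+1$. The function $\det^{s'/k}$ is concave on the positive semidefinite cone. Hence
\[
\mathcal K=\bigl\{(x,y)\in\R^d\times\R^k\colon K(x)\succeq0,\ \tr(DK(x))\le2,\ 0\le y_i\le\det K(x)^{s'/k}\bigr\}
\]
is a convex body. By homogeneity,
\[
I_{G,\mathcal C}(\delta+n,D)=\Gamma(ps'+d+1)\operatorname{vol}(\mathcal K).
\]
Membership of a rational point in $\mathcal K$ can be decided in polynomial time. The body lies in a ball of radius $2^{\poly}$. It contains a ball of radius $2^{-\poly}$ around a computable point with $K(x)=I_p/\tr D$.

Counting the points of $\mathcal K$ on a grid of mesh $2^{-\poly}$ is thus a problem in \SP. By convexity, the count gives the volume to $N$ digits. This proves the first claim.

The algorithm of \citet{DFK91} takes a membership oracle for a convex body, together with an inner and an outer ball. It returns the volume within a factor $1\pm\ep$ with probability at least $3/4$. Its running time is polynomial in the dimension, the encoding length of the balls and $1/\ep$. Applying it to $\mathcal K$ proves the second claim.
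\end{proof}

\end{document}
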